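\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\Otilde}{\widetilde{O}}
\DeclareMathOperator{\depth}{depth}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Simpler Distance Sensitivity Oracles with Subquadratic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$f$-edge fault-tolerant distance sensitivity oracle} ($f$-DSO)
estimates distances in a graph after the loss of up to $f$ edges.
For undirected, unweighted graphs and $f=o(\log n/\log\log n)$,
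Bilò, Chechik, Choudhary, Cohen, Friedrich, and Schirneck [FOCS 2024]
constructed an $f$-DSO with stretch $((1{+}\frac1\ell)(1{+}\varepsilon),2)$,
space $n^{2-\frac{\gamma}{(\ell+1)(f+1)}+o(1)}/\varepsilon^{f+2}$,
and query time $O(n^\gamma/\varepsilon^2)$.
Their proof combines a new static oracle, two reductions, and a derandomization.

We give a short, self-contained proof by one deterministic construction.
It stores fault-tolerant trees whose sources are clusters of vertices.
A query searches outward from the failures until it enters an intact cluster.
The same proof gives better bounds: stretch $(1{+}\frac1\ell,2)$,
space $n^{2-\frac{\gamma}{2\ell+4}+o(1)}$, and query time $O(n^\gamma)$.
In particular, the polynomial saving over quadratic space does not shrink as $f$ grows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{$f$-edge fault-tolerant distance sensitivity oracle} ($f$-DSO) for a graph
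$G=(V,E)$ receives two vertices $s,t$ and a set $F$ of at most $f$ edges.
Its task is to estimate $d(s,t,F)$, the $s$-$t$-distance in $G{-}F$.
The \emph{stretch} is $(\alpha,\beta)$ if every answer lies between
$d(s,t,F)$ and $\alpha\cdot d(s,t,F)+\beta$.
We are interested in oracles that are polynomially smaller than an adjacency matrix.
Such an oracle cannot always tell distance $1$ from distance $3$~\cite{TZ05},
so an additive term is unavoidable if $\alpha$ is to be close to $1$.

\subsection{Distance Sensitivity Oracles with Near-Additive Stretch}

Bilò, Chechik, Choudhary, Cohen, Friedrich, and Schirneck~\cite{BCCCFS24}
showed that $\beta=2$ is enough. Their work culminates in the following theorem.
The bound $\varepsilon\le 12/7$ is their standing assumption~\cite[Section~6.1]{BCCCFS24}.

\begin{theorem}[{\cite[Theorem~5]{BCCCFS24}}]
\label{thm:main}
Fix an integer $\ell\ge1$. Suppose that $0<\gamma\le(\ell{+}1)/2$,
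that $2\le f=o(\log n/\log\log n)$, and that $\varepsilon\le 12/7$ satisfies
$\varepsilon=\omega(\sqrt{\log n}/n^{\frac{\gamma}{2(\ell+1)(f+1)}})$.
Every undirected, unweighted graph with $n$ vertices, $m$ edges, and unique shortest paths
admits an $f$-DSO with
\begin{itemize}
\item stretch $((1{+}\frac1\ell)(1{+}\varepsilon),\,2)$,
\item space $n^{2-\frac{\gamma}{(\ell+1)(f+1)}+o(1)}/\varepsilon^{f+2}$,
\item query time $O(n^\gamma/\varepsilon^2)$,
\item preprocessing time
  $n^{2+\gamma+o(1)}+mn^{2-\frac{\gamma}{(\ell+1)(f+1)}+o(1)}/\varepsilon^{f+1}$.
\end{itemize}
\end{theorem}

The original proof has four stages. The first builds a static near-additive oracle.
The second makes it fault tolerant for paths with few edges,
using replacement path coverings derived from error-correcting codes~\cite{KP21}.
The third handles long paths. It needs two sets of pivots, pivot trees,
and two kinds of fault-tolerant trees, and it relies on the analysis of expaths
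in~\cite{CCFK17,BCCCFKS24}. The fourth removes the randomness.

\medskip\noindent
\textbf{Question.}
\emph{Can one elementary construction achieve these bounds for short and long paths alike?}
\medskip

We give such a construction. It has no parameter $\varepsilon$
and does not need unique shortest paths.

\begin{theorem}
\label{thm:general}
Fix an integer $\ell\ge1$. For all positive integers $f$ and $K\le\sqrt n$,
every undirected, unweighted graph with $n$ vertices and $m$ edges
admits a deterministic $f$-DSO with
\begin{itemize}
\item stretch $(1{+}\frac1\ell,\,2)$,
\item space $(n^2/K)\cdot(\log n)^{O(f)}$,
\item query time $O(K^{2\ell+4}f^6\log^5 n)$,
\item preprocessing time $(mn^2/K)\cdot(\log n)^{O(f)}$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows by choosing $K$ close to $n^{\gamma/(2\ell+4)}$.
Apart from shortest-path searches, our only tools are greedy hitting sets and
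the classical static oracle of stretch $3$. We include their short proofs.
The black-box reductions and the weighted static oracles of~\cite{BCCCFS24}
are results in their own right, which we neither use nor reprove.

\subsection{Related Work}

\paragraph{Distance Oracles.}
The stretch-$3$ oracle is due to Thorup and Zwick~\cite{TZ05}.
Dominating the vertices of high degree at an additive cost of $2$ goes back to
Aingworth, Chekuri, Indyk, and Motwani~\cite{ACIM99}.
Agarwal and Godfrey~\cite{AG13} obtained stretch below $2$ in sparse graphs
by exploring iterated small neighborhoods at query time,
and~\cite{BCCCFS24} carried this over to dense graphs.
We bound the size of our search in the same way.

\paragraph{Distance Sensitivity Oracles.}
Our starting point is the $(1{+}\varepsilon)$-approximate oracle of
Chechik, Cohen, Fiat, and Kaplan~\cite{CCFK17}, which takes more than quadratic space.
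Three ideas are theirs: fault-tolerant trees that branch on geometrically growing
pieces of a path, the restriction to paths that stay far from the failures,
and the joining of such paths at endpoints of failed edges.
Duan, Gu, and Ren~\cite{DGR21} extended that approach to vertex failures.
Bilò et al.~\cite{BCCCFKS24} used it in subquadratic space, with stretch $3{+}\varepsilon$.
Opening only those clusters that an update touches is an old idea
in dynamic graph algorithms~\cite{Fre85}.

Replacement path coverings have recently been simplified and
improved~\cite{BCCCS26,BCCS26}. This concerns only the second of the four stages above.
Haeupler, Long, Roeyskoe, and Saranurak~\cite{HLRS26} support polynomially many failures,
with stretch $O(k^4)$ in space $\Otilde(f^4n^{1+1/k})$.
Das and Gupta~\cite{DG26} achieve stretch $1{+}\varepsilon$ in subquadratic space
for a single source and two failures.
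We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

\subsection{Organization of the Paper}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelims} sets up notation.
We construct the fault-tolerant trees in Section~\ref{sec:trees},
prove Theorem~\ref{thm:general} in Section~\ref{sec:oracle},
and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Technical Overview}
\label{sec:overview}

Call $s$, $t$, and the endpoints of the failed edges \emph{terminals}.
A path is \emph{safe} if its distance from the terminals grows at least linearly
toward its middle. A short induction shows that it is enough to approximate
safe shortest paths between terminals.
A fault-tolerant tree of size $(\log n)^{O(f)}$ does this for one source and one target,
but we can afford only about $n/K$ sources.

\medskip\noindent
\textbf{Clusters as sources.}
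In~\cite{BCCCFS24,BCCCFKS24}, the sources are single pivots.
The way from a nearby pivot onto the desired path may pass right next to a failure,
and much of the machinery there deals with this.
We take whole clusters as sources. For each scale $r$, we greedily pack disjoint
clusters with $K$ vertices and radius at most $r$.
Once the path enters a cluster without failures, the tree of that cluster
takes over at an additive cost of $2r$.
Up to that point, we follow the path by breadth-first search.
The search is small because at most $2f$ clusters are damaged,
and because the unclustered part of the graph has only small balls.
Vertices of high degree also stop the search, since we place each of them
in so many stars that one survives.

\medskip\noindent
\textbf{Trees that store no paths.}
Earlier trees test exactly whether a stored path contains a failure,
and thus need a compressed encoding of the path.
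We only test whether a failure is \emph{near} the path.
For this, a few vertices of the path and a static oracle of stretch $3$ suffice.
If the test is positive, we delete the whole neighborhood in question.
A safe path does not enter it.

\section{Preliminaries}
\label{sec:prelims}

The graph $G=(V,E)$ is undirected and unweighted.
As in~\cite{BCCCFS24}, we assume $m\ge n$ and count space in words of $O(\log n)$ bits.
We also take $n$ to be sufficiently large.
Distances in $G$ are written $d(u,v)$ and those in $G{-}F$ are written $d(u,v,F)$.
If an argument is a vertex set, we minimize over its members.
The set of endpoints of the edges in $F$ is $V(F)$.

Paths may repeat vertices, and a vertex of a path always means one occurrence.
The path $P=(v_0,\dots,v_q)$ has length $|P|=q$, and we put
$\depth_P(v_i)=\min(i,q-i)$.
For every set $X\supseteq V(F)$,
\begin{equation}
\label{eq:avoid}
\text{a path of $G$ that starts in $v$ and has at most $d(v,X)$ edges lies in $G{-}F$,}
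\end{equation}
because each of its edges has an endpoint outside of $X$.

The following two facts are standard. Both algorithms are deterministic.

\begin{lemma}
\label{lem:hitting}
Given $q\le n^2$ subsets of $V$ of size $M$ each, we can find
$O(\frac nM\log n)$ vertices that hit all of them in time $\Otilde(n+qM)$.
\end{lemma}

\begin{proof}
Repeatedly pick a vertex that lies in the most sets not yet hit,
keeping the counts in a priority queue.
Each pick hits at least an $M/n$ fraction of the remaining sets.
\end{proof}

\begin{lemma}[\cite{TZ05}]
\label{lem:static}
In time $\Otilde(mn)$, we can build an oracle of size $\Otilde(n^{3/2})$ that,
given $x,y\in V$, returns in time $O(\log n)$ a value $\widetilde d(x,y)$ with
$d(x,y)\le\widetilde d(x,y)\le3\,d(x,y)$.
\end{lemma}

\begin{proof}
For each $x$, store a searchable list of its $\lceil\sqrt n\,\rceil$ closest vertices
with their distances, or its whole component if that is smaller.
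Hit the full lists by Lemma~\ref{lem:hitting}, and store the distances
from the chosen vertices to all of $V$.
If $y$ is in the list of $x$, or if that list is not full, then $d(x,y)$ is known.
Otherwise, return $d(x,p)+d(p,y)$ for a fixed chosen vertex $p$ in the list of $x$.
This is at most $3\,d(x,y)$ since $d(x,p)\le d(x,y)$.
\end{proof}

\section{Fault-Tolerant Trees for Clusters}
\label{sec:trees}

Let $\sigma$ be a parameter with $1\le\sigma=O(\log n)$, to be fixed in
Section~\ref{sec:oracle}. The next definition is a variant of the
far-away paths of~\cite{CCFK17}.

\begin{definition}[Safe paths]
For $X\subseteq V$, a path $P$ is \emph{$X$-safe} if every vertex $v$ of $P$ satisfies
$\depth_P(v)\le\sigma\,(1+d(v,X))$.
\end{definition}

The distance in this definition is always taken in the original graph $G$.
Safety is preserved when we reverse $P$, pass to a subpath, or shrink $X$.
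This section proves the following lemma.
The oracle of Lemma~\ref{lem:static} is shared by all trees and is not counted in their cost.

\begin{lemma}
\label{lem:tree}
For each non-empty $C\subseteq V$ and each $b\in V$, we can build in time
$m(\log n)^{O(f)}$ a structure $FT(C,b)$ of size $(\log n)^{O(f)}$.
Given a set $F$ of at most $f$ edges, it returns in time $O(f^2\log^4n)$
a value $FT(C,b,F)$ such that
\begin{enumerate}[(i)]
\item $FT(C,b,F)\ge d(C,b,F)$;
\item $FT(C,b,F)\le|P|$ for every $(V(F)\cup\{b\})$-safe $C$-$b$-path $P$ in $G{-}F$.
\end{enumerate}
\end{lemma}

For the rest of the section, let $X=V(F)\cup\{b\}$ and $Y=C\cup\{b\}$.
The set $X$ is unknown during preprocessing, so the tree is built from $Y$-safe paths.
We first check that nothing is lost by this.

\begin{lemma}
\label{lem:reroute}
If $G{-}F$ contains an $X$-safe $C$-$b$-path $P$,
then it contains an $(X\cup C)$-safe $C$-$b$-path of length at most $|P|$.
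\end{lemma}

\begin{proof}
Let $v$ be the last vertex of $P$ with $d(v,C)\le d(v,X)$.
It exists since $P$ starts in $C$.
Replace the prefix of $P$ up to $v$ by a shortest $C$-$v$-path of $G$.
The new prefix is no longer than the old one, and it avoids $F$ by~\eqref{eq:avoid}.
Its first vertex $c$ is a member of $X\cup C$ closest to $v$,
and hence closest to each vertex $u$ of the new prefix.
Such a vertex therefore has depth at most $d(u,c)=d(u,X\cup C)$.
Each vertex $u$ after $v$ has $d(u,X\cup C)=d(u,X)$, and its depth has not increased.
\end{proof}

\noindent
\textbf{Computing safe paths.}
For any $A\subseteq E$, we can find a shortest $Y$-safe $C$-$b$-path in $G{-}A$,
if there is one, in time $O(m)$.
Run two breadth-first searches in $G{-}A$, one from $C$ and one from $b$,
under the rule that a vertex $v$ may be entered in step $i$ only if
$i\le\sigma(1+d(v,Y))$.
Arriving earlier never breaks the rule, so each search finds shortest paths
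among those that obey it.
Join a path of the first search with one of the second, at a common endpoint
or by one edge of $G{-}A$, so that the total length is minimum.
The result is $Y$-safe and has fewer than $2n$ edges.
It is shortest because every $Y$-safe $C$-$b$-path splits,
at its middle vertex or middle edge, into two paths that obey the rule.

\medskip\noindent
\textbf{Blocks.}
We cover the edges of the computed path $Q$ by edge sets called \emph{blocks}.
Each edge of $Q$ whose endpoints both have depth at most $5\sigma^2$ is a block by itself.
For a vertex $x$ of $Q$ of depth $i>5\sigma^2$, define its \emph{zone} to be
\[
  Z(x)=\{\,y\in V\mid \widetilde d(x,y)\le R\,\},
  \qquad\text{where } R=\frac{i}{5\sigma^2}>1 .
\]
Move from each end of $Q$ to the middle, and select every vertex of depth greater than
$5\sigma^2$ that is not yet in the zone of a selected vertex.
For each selected $x$, the edges of $G$ with an endpoint in $Z(x)$ form a block.

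Every edge of $Q$ now lies in a block.
Since $Z(x)$ contains all vertices within distance $R/3$ of $x$,
the depths selected on either side grow by a factor of at least $1+1/(15\sigma^2)$ each time.
Thus there are $O(\sigma^2\log n)=O(\log^3n)$ blocks.
A block is described in $O(1)$ words, by its edge or by the pair $(x,i)$.
We can test whether it contains a given edge in time $O(\log n)$.

\begin{lemma}
\label{lem:blocks}
A block that contains an edge of $F$ shares no edge
with any $X$-safe $C$-$b$-path $P$ in $G{-}F$.
\end{lemma}

\begin{proof}
This is clear for single-edge blocks.
Otherwise, the block comes from a zone $Z(x)$ that contains a vertex of $V(F)$.
Let $i$ and $R$ be as above, and suppose that $Z(x)$ also contains a vertex $y$ of $P$.
Then $d(y,X)\le2R$. Both ends of $P$ are in $Y$, so
$d(y,Y)\le\depth_P(y)\le\sigma(1+2R)$.
As $Q$ is $Y$-safe and $R>1$, we reach the contradiction
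\[
  i\le\sigma\,(1+d(x,Y))\le\sigma\,\big(1+R+\sigma(1+2R)\big)<5\sigma^2R=i. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Each node of the tree $FT(C,b)$ corresponds to a set $A\subseteq E$.
The root is on level $0$ and has $A=\emptyset$.
At a node, compute a shortest $Y$-safe $C$-$b$-path $Q$ in $G{-}A$.
Store only its length and the descriptions of its blocks.
If there is no such path, store the length $+\infty$ and no blocks.
A node on a level less than $f$ has one child for each block $B$,
corresponding to $A\cup B$.
There are $(\log n)^{O(f)}$ nodes. Each takes $O(\log^3n)$ space and $\Otilde(m)$ time.

A query starts at the root and maintains the set $F\setminus A$.
As long as some block of the current node contains an edge of $F\setminus A$,
it moves to the child of that block. It then returns the length stored at the final node.
Each move shrinks $F\setminus A$, so the query stops on level $f$ at the latest.
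It makes $O(f\log^3n)$ membership tests per level, which gives the stated time.

If the final node has a path $Q$, then $Q$ avoids $A$, and its blocks avoid $F\setminus A$.
So $Q$ lies in $G{-}F$, which proves~(i).
For~(ii), Lemma~\ref{lem:reroute} lets us assume that $P$ is both $X$-safe and $Y$-safe.
The final set $A$ is a union of blocks that each contain an edge of $F$.
By Lemma~\ref{lem:blocks}, $P$ lies in $G{-}A$.
It is thus a candidate for $Q$, and $|Q|\le|P|$.
\end{proof}

\section{The Distance Sensitivity Oracle}
\label{sec:oracle}

We now prove Theorem~\ref{thm:general}. Define $k$, $\eta$, and $\sigma$ by
\[
  k=2\ell+1,\qquad
  \Big(1+\frac2k\Big)\,n^\eta=1+\frac1\ell,\qquad
  \sigma=\max\Big(k,\frac6\eta\Big).
\]
Since $2/k<1/\ell$ are constants, we have $0<\eta\le1$ and $\eta=\Theta(1/\log n)$.
Hence $\sigma=O(\log n)$.
A \emph{scale} is a power of two $r$ with $1\le r\le n$.

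\subsection{Preprocessing and Space}

\textbf{Stars.}
A vertex is \emph{heavy} if its degree is at least $\Delta=(2f{+}1)K$,
and \emph{light} otherwise.
For each heavy vertex, take $2f{+}1$ disjoint sets of $K$ neighbors.
Lemma~\ref{lem:hitting} hits all these sets with $O(\frac nK\log n)$ vertices,
the \emph{centers}. The \emph{star} of a center consists of it and all its neighbors.
Every heavy vertex lies in the stars of $2f{+}1$ distinct centers.

\medskip\noindent
\textbf{Packing clusters.}
For each scale $r$, start with $U_r=V$ and go through the vertices once.
If the current vertex $v$ is still in $U_r$ and its ball of radius $r$ in $G[U_r]$
has at least $K$ vertices, take the first $K$ vertices of a breadth-first search
from $v$ in $G[U_r]$. They form an \emph{$r$-cluster} and are removed from $U_r$.
This gives at most $n/K$ disjoint $r$-clusters,
each inducing a subgraph of radius at most $r$.
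Balls only shrink during the process, so in the end each ball of radius $r$ in $G[U_r]$
has fewer than $K$ vertices. Cutting a path into $k$ pieces of length at most $r$ shows that
\begin{equation}
\label{eq:balls}
\text{each ball of radius $kr$ in $G[U_r]$ has at most $K^k$ vertices.}
\end{equation}

\noindent
\textbf{Stored data.}
We store $FT(C,b)$ for every star or $r$-cluster $C$, over all scales, and every $b\in V$.
These $O(\frac{n^2}{K}\log n)$ trees take space $(n^2/K)(\log n)^{O(f)}$
and are built in time $(mn^2/K)(\log n)^{O(f)}$.
We also store the oracle of Lemma~\ref{lem:static},
the adjacency lists of the light vertices,
$2f{+}1$ adjacent centers for each heavy vertex,
and, for each vertex and scale, the name of its $r$-cluster if it has one.
All this takes space $\Otilde(n^{3/2}+fKn)$ and time $\Otilde(mn)$.
As $K\le\sqrt n$, the space and preprocessing time are as claimed.

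\subsection{Query Algorithm and Time}

Let $(s,t,F)$ be a query and $T=\{s,t\}\cup V(F)$ its set of \emph{terminals}.
An $r$-cluster is \emph{intact} if it is disjoint from $V(F)$.
A star is \emph{intact} if its center is not in $V(F)$.
Since $|V(F)|\le2f$, one of the stars recorded for each heavy vertex is intact.

A vertex $x$ is an \emph{$r$-exit} if it is heavy or lies in an intact $r$-cluster.
In time $O(f^2)$, we can decide this and, if so,
find an intact star or $r$-cluster $C_r(x)$ that contains $x$. In both cases,
\begin{equation}
\label{eq:diameter}
d(x,y,F)\le2r\qquad\text{for all }y\in C_r(x).
\end{equation}

Let $S_r$ be the set of vertices that can be reached from $T$ by a path in $G{-}F$
that has at most $kr$ edges and contains no $r$-exit.
A breadth-first search finds $S_r$ using only adjacency lists of light vertices.
The query algorithm builds an undirected weighted graph $H$.
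It starts with the vertex set $T$ and adds the following edges, with their endpoints,
for every scale $r$.
\begin{enumerate}
\item Each edge of $G{-}F$ with an endpoint in $S_r$, with weight $1$.
\item For each $r$-exit $x$ that is a terminal or an endpoint of one of these edges,
  and each $b\in T$, a \emph{shortcut} $\{x,b\}$ of weight $2r+FT(C_r(x),b,F)$.
\end{enumerate}
The answer is the distance $d_H(s,t)$, computed by Dijkstra's algorithm.

\begin{lemma}
\label{lem:time}
A query takes time $O(K^{2\ell+4}f^6\log^5n)$.
\end{lemma}

\begin{proof}
Fix a scale $r$ and let $W=S_r\setminus U_r$.
The vertices of $W$ are light and lie in the at most $2f$ $r$-clusters that are not intact.
So $|W|\le2fK$.
For $v\in S_r\cap U_r$, consider a path that witnesses $v\in S_r$.
Its longest suffix inside $U_r$ starts at a terminal or at a neighbor of $W$.
By~\eqref{eq:balls},
\[
  |S_r|\le|W|+(|T|+\Delta|W|)\,K^k=O(f^2K^{k+2}).
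\]
The scale thus contributes $O(f^3K^{k+3})$ unit edges and $O(f^4K^{k+3})$ shortcuts.
Each of them costs $O(f^2\log^4n)$ time by Lemma~\ref{lem:tree},
which also covers the search and Dijkstra's algorithm.
There are $O(\log n)$ scales, and $k+3=2\ell+4$.
\end{proof}

\subsection{Stretch}

By~\eqref{eq:diameter} and Lemma~\ref{lem:tree}\,(i),
a shortcut $\{x,b\}$ has weight at least $d(x,b,F)$.
All other edges of $H$ belong to $G{-}F$. Hence $d_H(s,t)\ge d(s,t,F)$.
For the upper bound, we begin with safe paths.

\begin{lemma}
\label{lem:safe}
If $a,b\in T$ are joined in $G{-}F$ by a $T$-safe path $P$ of length $D$,
then $d_H(a,b)\le D+\max(2,\,2D/k)$.
\end{lemma}

\begin{proof}
Removing cycles does not increase any depth, so we may assume $D<n$.
Let $r$ be the smallest scale with $kr\ge D/2$.
Then $r\le\max(1,D/k)$, and every vertex of $P$ has depth at most $kr$.
If $P$ contains no $r$-exit, then all its vertices are in $S_r$, and $P$ is a path in $H$.

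Otherwise, let $x$ be an $r$-exit of minimum depth on $P$.
By symmetry, assume that this depth is the length of the prefix $P[a..x]$.
All vertices before $x$ are in $S_r$.
So $H$ contains the prefix, as well as a shortcut $\{x,b\}$ of scale $r$.
The suffix $P[x..b]$ is a $T$-safe path from $C_r(x)$ to $b$ in $G{-}F$.
By Lemma~\ref{lem:tree}\,(ii), the shortcut weighs at most $2r+|P[x..b]|$.
Therefore $d_H(a,b)\le D+2r$.
\end{proof}

A path that is not safe passes close to a terminal, and we split it there.
The strict convexity of $D^{1+\eta}$ pays for the detour.

\begin{lemma}
\label{lem:all}
If $a,b\in T$ and $D=d(a,b,F)$ satisfies $k\le D<\infty$,
then $d_H(a,b)\le(1+\frac2k)\,D^{1+\eta}$.
\end{lemma}

\begin{proof}
We use induction on $D$. Let $P$ be a shortest $a$-$b$-path in $G{-}F$.
If $P$ is $T$-safe, the claim follows from Lemma~\ref{lem:safe} and $D\ge k$.

Otherwise, $P$ has a vertex $v$ of depth $i>\sigma(1+\rho)$, where $\rho=d(v,T)$.
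By symmetry, assume $i=d(a,v,F)\le D/2$.
By~\eqref{eq:avoid}, there is a terminal $z$ with $d(v,z,F)=\rho$.
Put $D_1=d(a,z,F)$ and $D_2=d(z,b,F)$.
The triangle inequality gives $|D_1-i|\le\rho$ and $|D_2-(D-i)|\le\rho$.
From $\sigma\ge k\ge3$, we get $i-\rho>k$ and $\rho<i/3$. Hence
\[
  k\le D_1\le\tfrac23D\qquad\text{and}\qquad k\le D_2<D,
\]
so the induction hypothesis applies to $(a,z)$ and $(z,b)$.
Since $d_H(a,b)\le d_H(a,z)+d_H(z,b)$, it remains to show
$D_1^{1+\eta}+D_2^{1+\eta}\le D^{1+\eta}$.
Bernoulli's inequality gives $(2/3)^\eta\le1-\eta/3$, and thus
\[
  \frac{D_1^{1+\eta}+D_2^{1+\eta}}{D^\eta}
  \le\Big(1-\frac\eta3\Big)(i+\rho)+(D-i+\rho)
  \le D+2\rho-\frac{\eta i}{3}\le D .
\]
The last step uses $\eta i\ge\eta\sigma\rho\ge6\rho$.
\end{proof}

Now let $D=d(s,t,F)$ be finite.
If $D<k$, then a shortest $s$-$t$-path in $G{-}F$ is $T$-safe because $k\le\sigma$,
and Lemma~\ref{lem:safe} gives $d_H(s,t)\le D+2$.
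If $D\ge k$, then Lemma~\ref{lem:all} and $D<n$ give
$d_H(s,t)\le(1+\frac2k)\,n^\eta D=(1+\frac1\ell)\,D$.
The stretch is therefore $(1{+}\frac1\ell,2)$, and Theorem~\ref{thm:general} is proved.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}}
\label{sec:main}

\begin{proof}
Apply Theorem~\ref{thm:general} with
\[
  K=\left\lceil\Big(\frac{n^\gamma}{f^6\log^5n}\Big)^{\frac1{2\ell+4}}\right\rceil .
\]
We have $K\le\sqrt n$ because $\gamma/(2\ell{+}4)<1/4$.
The stretch is $(1{+}\frac1\ell,2)$.

The query time is $O(n^\gamma+f^6\log^5n)$.
This is $O(n^\gamma)$ even if $\gamma$ depends on $n$.
Indeed, the two bounds on $\varepsilon$ force
$n^{\frac{\gamma}{(\ell+1)(f+1)}}\ge\log n$, so that
$n^\gamma\ge(\log n)^{2f+2}\ge2^{2f-3}\log^5n=\Omega(f^6\log^5n)$.

From $f=o(\log n/\log\log n)$, we get $(\log n)^{O(f)}=n^{o(1)}$
and $K\ge n^{\frac{\gamma}{2\ell+4}-o(1)}$.
So the space is $n^{2-\frac{\gamma}{2\ell+4}+o(1)}$
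and the preprocessing time is $mn^{2-\frac{\gamma}{2\ell+4}+o(1)}$.
For $f\ge2$, we have
\[
  2\ell+4\le3(\ell+1)\le(\ell+1)(f+1),
\]
so these exponents are at most the required ones.
Finally, $\varepsilon\le12/7$ implies that $1/\varepsilon^2=\Omega(1)$ and that
$1/\varepsilon^{f+1}$ and $1/\varepsilon^{f+2}$ are at least $n^{-o(1)}$.
All four bounds of Theorem~\ref{thm:main} follow.
\end{proof}

\end{document}
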